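# Convergence of the fully discrete ddCOSMO method for arbitrarily many balls in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ddCOSMO method is the Schwarz method on a union of balls, with each local problem truncated to spherical harmonics of degree $L$. So far it has been analysed only with exact local solves, or for two subdomains. We analyse the fully discrete method, including switching functions of width $\eta$ and quadrature, for any number of balls in $\mathbb R^3$. If $\eta L$ exceeds a constant, the scheme is stable and its error on every sphere is $O(\eta)$. The Schwarz iterations converge at the rate $1-c\lambda$, where $\lambda$ is the first Dirichlet eigenvalue. All constants are independent of the number of balls and of the global shape. Without switching functions, we prove quasi-optimality in the absence of triple points, and we show that stability is false for general configurations and partitions of unity.

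## 1. Introduction

### 1.1 The method

Let $\Omega_i=B(c_i,R_i)\subset\mathbb R^3$, $1\le i\le M$, $M\ge2$, be distinct open balls with boundaries $S_i$ and connected union $\Omega$. The COSMO solvation model requires the solution of
$$\Delta U=0\ \text{ in }\Omega,\qquad U=g\ \text{ on }\partial\Omega .$$
We take $g\in W^{1,\infty}(\mathbb R^3)$. Only its values near $\partial\Omega$ are used.

Put $\delta_i(x)=(R_i-|x-c_i|)_+$ and $d(x)=\operatorname{dist}(x,\Omega^c)$. Write $i\sim j$ if $i\ne j$ and $\Omega_i\cap\Omega_j\ne\emptyset$. Let $P_jv$ be the harmonic extension of $v\in L^2(S_j)$ to $\Omega_j$, set to zero outside $\Omega_j$.

On each sphere, let $\mathcal P_L$ be the spherical harmonics of degree at most $L$, and let $\Pi$ be the orthogonal projection onto $\mathcal P_L$. Let $\Pi'$ be either $\Pi$ or its approximation by a quadrature rule with positive weights that is exact to degree $2L$.

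Choose weights $\omega_{ij}\ge0$ on $S_i$, vanishing outside $\Omega_j$, with $\omega_{i0}:=1-\sum_{j\sim i}\omega_{ij}\ge0$. The ddCOSMO equations [1, 2] for $u_i\in\mathcal P_L$ are
$$u_i=\Pi'\Big(\omega_{i0}\,g+\sum_{j\sim i}\omega_{ij}\,P_ju_j\Big),\qquad 1\le i\le M. \tag{1}$$
The parallel and successive Schwarz iterations are the block Jacobi and block Gauss–Seidel iterations for (1).

We call the weights *sharp* if $\omega_{i0}=0$ on $S_i\cap\Omega$. Computations use *switching weights*, introduced in [2], such as
$$\omega_{ij}=\frac{\chi_j}{\max(1,\sum_k\chi_k)},\qquad \chi_j=\chi\Big(\frac{\delta_j}{\eta R_j}\Big), \tag{2}$$
where $\chi(t)=10t^3-15t^4+6t^5$ on $[0,1]$ and $\chi(t)=1$ for $t\ge1$.

We write $\|\cdot\|$ for the $L^2$ norm on one sphere. For $v\in\bigoplus_iL^2(S_i)$, put $\|v\|_2^2=\sum_i\|v_i\|^2$ and $\|v\|_{\max}=\max_i\|v_i\|$. Define
$$(Tv)_i=\sum_{j\sim i}\omega_{ij}P_jv_j,\qquad u^*=(U|_{S_i})_i .$$

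### 1.2 Previous results

For exact local solves, Ciaramella and Gander [4] treated chains of subdomains, and Ciaramella, Hassan and Stamm [5] treated layered geometries. Reusken and Stamm [3] proved the contraction rate $1-c/(1+d_F^2)$ for the successive method on general unions of balls, where $d_F$ measures globularity. They left the discretized method open.

For finite $L$, the results known to us concern two subdomains. Carvalho Corso, Hassan, Jha and Stamm [6] proved well-posedness, convergence of the iteration and error estimates for two disks, with sharp weights and exact integration. They left several subdomains and three dimensions open. Reusken [7, 8] proved a discrete maximum principle outside a boundary layer of a single ball, and applied it to two disks. Ghosh [9] pursued this approach for the iteration error on two balls.

### 1.3 New results

We assume that, for some $\gamma>0$:

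- **(G1)** $2\gamma\le R_i\le1$, and $|c_i-c_j|\ge|R_i-R_j|+\gamma$ for $i\neq j$.
- **(G2)** For every $x$ there is a unit vector $e$ with $e\cdot\frac{x-c_i}{|x-c_i|}\ge\gamma$ whenever $\operatorname{dist}(x,S_i)\le\gamma$.

Condition (G2) is a uniform version of the cone condition of [3], imposed at interior points too. By compactness and scaling, some $\gamma$ exists whenever no ball contains another and the normals at each intersection point lie in an open half-space. By Sard's theorem, this holds for almost every configuration without nested balls. Buried balls, cavities and points lying on many spheres are allowed.

For the weights we assume that, for some $\Lambda\ge1$ and $0<\eta\le1$:

- **(W1)** $\omega_{i0}=0$ where $d>\Lambda\eta$.
- **(W2)** $\omega_{ij}\le\Lambda\omega_{ik}$ where $\delta_j\le\delta_k$, and $\omega_{ij}\ge1/\Lambda$ where $\delta_j\ge\gamma/2$.
- **(W3)** $\omega_{ij}$ is $(\Lambda/\eta)$-Lipschitz and $\omega_{ij}\le\Lambda\delta_j/\eta$.

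The weights (2) satisfy these conditions for every $\eta\le\gamma^2$, with $\Lambda=\Lambda(\gamma)$. This follows from $t^3\le\chi(t)\le10t^3$ on $[0,1]$ and (F1), (F3) below.

**Theorem 1.** *Assume (G1), (G2) and (W1)–(W3). Let $\lambda$ be the first Dirichlet eigenvalue of $\Omega$. There are $C_0,C,c>0$, depending only on $\gamma$ and $\Lambda$, such that the following hold whenever $\eta L\ge C_0$.*

1. *System (1) has a unique solution $u$, and $\|u\|_{\max}\le C\|g\|_{L^\infty}$.*
2. *$\|u-u^*\|_{\max}\le C\eta\,\|g\|_{W^{1,\infty}}$.*
3. *The parallel and successive iterates satisfy*
$$\|u^{(n)}-u\|_2\le C\lambda^{-1}(1+c\lambda)^{-n}\|u^{(0)}-u\|_2 .$$

With $\eta=C_0/L$, the error is $O(1/L)$ on every sphere, and hence at every centre. So the degree needed for a given accuracy does not grow with the molecule, even for globular molecules. Since $\lambda\ge c\,d_F^{-2}$ by [3], part 3 extends the rate of [3] to the fully discrete method and to the parallel iteration.

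The next two theorems concern sharp weights and $\Pi'=\Pi$, the setting of [6].

**Theorem 2.** *Fix the balls and sharp weights. Suppose every point $p$ lying on at least two spheres satisfies one of the following:*

- *(a) $p$ lies on exactly two spheres, and they cross transversally;*
- *(b) $\omega_{ij}(x)\to0$ as $x\to p$, whenever $p\in S_i\cap S_j$.*

*Then there are $L_0$, $K$ and $\rho<1$ such that, for $L\ge L_0$, system (1) is uniquely solvable, $\|u-u^*\|_2\le K\|u^*-\Pi u^*\|_2$, and $n$ steps of either iteration reduce the error by a factor $K\rho^n$.*

For weights coming from a continuous partition of unity on $\Omega$, (b) holds at all interior points. Then only tangencies and triple points on $\partial\Omega$ are excluded. Some restriction is necessary.

**Theorem 3.** *There are balls satisfying (G1) and (G2), and a continuous partition of unity $(\vartheta_j)$ on $\Omega$ with $\vartheta_j=0$ outside $\Omega_j$, with the following property. For $\omega_{ij}=\vartheta_j|_{S_i}$, each of the numbers $1$ and $2$ is a limit of eigenvalues of $\Pi T\Pi$ along a sequence $L\to\infty$. In particular, (1) is not uniformly stable, and the parallel iteration diverges for infinitely many $L$.*

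**Scope.** Our constants are not numerically realistic. Switching layers extending outside the balls are not covered. We do not decide whether the particular sharp weights obtained from (2) as $\eta\to0$ are stable at every triple point.

**Idea of the proof.** The discrete operator is an $O(1/(\eta L))$ perturbation of $T$. It is not positive, and the perturbation may be much larger than the spectral gap $c\lambda$. We first control the singular behaviour of $T$ at the intersections of the spheres, uniformly in $\eta$. This reduces (1) to one scalar unknown per ball. Exactness on harmonic polynomials then gives a positive adjoint supersolution of the reduced system, which is coercive in the corresponding weighted norm.

## 2. Preliminaries

In Sections 2–5, $C$ and $c$ depend only on $\gamma$ and $\Lambda$. We write $G_O$ for the Dirichlet Green operator of $-\Delta$ on $O$, with values extended by zero, and $G_j=G_{\Omega_j}$. The explicit kernels of the ball give, in $\Omega_j$,
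$$c\delta_j\le G_j1\le\delta_j,\qquad \delta_j|\nabla P_jf|\le CP_j|f|,\qquad P_j(x,y)\ge\frac{\delta_j(x)}{8|S_j|}. \tag{3}$$

### Geometry

Let $D$ be a union of some of the balls, and let $\delta_D$ be the maximum of the corresponding $\delta_j$.

**(F1)** A ball of radius $t$ contains at most $C(1+t)^3$ centres, by (G1).

**(F2)** If $i\sim j$, then $\delta_j\ge\gamma/2$ on a cap of $S_i$ of area at least $c$. Indeed,
$$\max_{S_i}\delta_j=\min\big(R_j-R_i+|c_i-c_j|,\ R_i+R_j-|c_i-c_j|\big).$$
The first entry is at least $\gamma$ by (G1). So is the second, since otherwise (G2) fails where $S_i$ meets the segment $[c_i,c_j]$.

**(F3)** We have $\delta_D\le\operatorname{dist}(\cdot,D^c)$. If $\delta_D(x)\le\gamma^2$, then $\operatorname{dist}(x,D^c)\le\delta_D(x)/\gamma$. To see this, move that distance from $x$ in the direction $e$ of (G2).

**(F4)** There is $r=r(\gamma)\in(0,1)$ such that the following holds for $x_0\in\partial D$. Take the vector $e$ at $x_0$ as the vertical direction. By (G2), every sphere meeting $B(x_0,20r)$ is a $C$-Lipschitz graph there, with its ball below it. Hence $D$ agrees in $B(x_0,20r)$ with the region $D'$ below an entire $C$-Lipschitz graph. We write $x'$ for the horizontal part of $x$.

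### Results from the literature

**Carleson embedding** [12]. For every sphere $S$, $\|P_jf\|_{L^2(S)}\le C\|f\|$. This holds because the area of $S\cap B(x,t)$ is at most $Ct^2$.

**Lipschitz graph domains** [10, 11]. Let $P_{D'}$ denote harmonic extension to $D'$. Let $\mathsf Nv(x')$ be the supremum of $|v|$ on the vertical half-line in $D'$ over $x'$. The theorems of Dahlberg and of Jerison–Kenig give, respectively,
$$\|\mathsf N P_{D'}F\|_{L^2}\le C\|F\|_{L^2},\qquad \|\mathsf N\nabla P_{D'}F\|_{L^2}\le C\|\nabla_{\rm tan}F\|_{L^2}. \tag{4}$$
The first holds for $F\in L^2(\partial D')$, the second for compactly supported Lipschitz $F$. Also, the set $\Delta_y=\partial D'\cap B(y,2\operatorname{dist}(y,\partial D'))$ has harmonic measure at least $c$ from $y$.

**Quadrature regularity** [13]. For a positive rule exact to degree $2L$, the weights in a cap of radius $1/L$ sum to at most $CL^{-2}$.

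**Torsion function** [14]. We have $G_\Omega1\le C/\lambda$.

### A boundary-layer bound

Put $\beta=1_\Omega(1+d)^{-6}$. We claim that
$$G_\Omega\beta\le C. \tag{5}$$
Let $n\ge1$ and $d(x)\le n$. By (F4), $\Omega^c$ contains a ball of radius $c$ within distance $n+1$ of $x$. Brownian motion from $x$ lies in that ball at time $n^2$ with probability at least $cn^{-3}$. The strong Markov property gives $G_\Omega1_{\{d\le n\}}\le Cn^5$. Summing over dyadic $n$ proves (5).

## 3. The discretization

Let $h=1/L$. Since $L\ge C_0/\eta$, we may assume $h\le\min(\eta,\gamma/10)$ and $L\ge11$. For bounded $f$ on a sphere, define
$$f^\sharp(x)=\sup_{|y-x|\le h}|f(y)|,\qquad \operatorname{osc}f(x)=\sup_{|y-x|\le h}|f(y)-f(x)|,$$
with $y$ on the same sphere.

**Lemma 1.**

- *(a) $\|p^\sharp\|\le C\|p\|$ for $p\in\mathcal P_{L+1}$, and $\|\Pi'f\|\le C\|f^\sharp\|$.*
- *(b) $\|(f-\Pi f)^\sharp\|+\|f-\Pi'f\|\le C\|\operatorname{osc}f\|$.*
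- *(c) $\|(P_jf|_{S_i})^\sharp\|\le C\|f^\sharp\|$.*

*Proof.* (a) Extend $p$ as a harmonic polynomial. Its norm on each concentric sphere within distance $2h$ is at most $C\|p\|$. Now integrate the mean value inequality $p^\sharp(x)^2\le Ch^{-3}\int_{B(x,2h)}|p|^2$ over the sphere.

For a quadrature rule, the discrete Bessel inequality bounds $\|\Pi'f\|^2$ by the quadrature sum of $|f|^2$. At each node, $|f|^2$ is at most the mean of $(f^\sharp)^2$ over the surrounding cap of radius $h$. Quadrature regularity completes the proof.

(b) Mollify $f$ at scale $h$, obtaining $f_h$ with $|f-f_h|+h|\nabla f_h|\le C\operatorname{osc}f$. For $p=\Pi f_h$, the spectral theorem gives
$$\|f-p\|+h\|\nabla p\|\le C\|\operatorname{osc}f\|.$$
Moreover $(f-p)^\sharp\le|f-p|+\operatorname{osc}f+Ch(\nabla p)^\sharp$. Apply (a) to the components of $\nabla p$, which lie in $\mathcal P_{L+1}$, and to $\Pi f-p=\Pi(f-f_h)$. This bounds the first term. For the second, use $f-\Pi'f=(I-\Pi')(f-\Pi f)$.

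(c) Let $\Theta$ be the contraction about $c_j$ with ratio $R_j/(R_j+2h)$. Let $x\in\Omega_j$, $|x-x_1|\le h$ and $\tilde x=\Theta x_1$. Then $|\tilde x-x|\le3h$ and $\delta_j(\tilde x)\ge ch$.

For $y\in S_j$ with $|y-x|>h/2$, we have $P_j(x,y)\le CP_j(\tilde x,y)$. For any other $y$, we have $f^\sharp\ge|f(y)|$ on $S_j\cap B(y,h)$, which has harmonic measure at least $c$ from $\tilde x$. Hence $|P_jf(x)|\le CP_jf^\sharp(\Theta x_1)$. Apply the Carleson embedding on the sphere $\Theta S_i$. ∎

Put $\widetilde T=\Pi'T\Pi$ and $b_i=\Pi'(\omega_{i0}g)$. Then (1) is the equation $u=\widetilde Tu+b$ in $\bigoplus L^2(S_i)$.

**Lemma 2.** *$\|\widetilde T_{ij}-T_{ij}\|\le C/(\eta L)$.*

*Proof.* Let $p\in\mathcal P_L$ and $f=\omega_{ij}P_jp$. By (W3) and (3), $f$ is Lipschitz on $S_i$ and $|\nabla f|\le C\eta^{-1}P_j|p|$. So $\operatorname{osc}f\le Ch\eta^{-1}(P_j|p|)^\sharp$. Lemma 1 gives $\|(I-\Pi')T_{ij}\Pi\|\le Ch/\eta$.

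Next let $v=\sum_{\ell>L}v^\ell$, with $v^\ell$ a spherical harmonic of degree $\ell$. Put $\hat v=\sum v^\ell/\ell$. Then $P_jv=(x-c_j)\cdot\nabla P_j\hat v$, so $|\omega_{ij}P_jv|\le C\eta^{-1}P_j|\hat v|$. Since $\|\hat v\|\le h\|v\|$, we get $\|T_{ij}(I-\Pi)\|\le Ch/\eta$. ∎

**Lemma 3.** *If $\|g\|_{W^{1,\infty}}\le1$, the residual $\varrho=u^*-\widetilde Tu^*-b$ satisfies $\|\varrho_i\|\le C\eta\,\beta(c_i)$.*

*Proof.* Extend $U$ by $g$ outside $\Omega$. We first find functions $F_i\ge1$ on $S_i$ with $\|F_i\|\le C$ and
$$|U(y)-U(x)|\le|y-x|\,F_i(x)\qquad(x\in S_i,\ y\in\mathbb R^3). \tag{6}$$
Since $|U|\le1$, interior estimates reduce this to the case where $x$ and $y$ lie within $cr$ of a point $x_0\in\partial\Omega$.

Use (F4) with $D=\Omega$. Let $0\le\zeta\le1$ be a cutoff equal to $1$ on $B(x_0,2r)$ and supported in $B(x_0,3r)$. Put
$$U^\pm=P_{D'}[\zeta g\pm K(1-\zeta)].$$
The lower bound on harmonic measure and Harnack's inequality give $P_{D'}(1-\zeta)\ge c$ on $D'\cap\partial B(x_0,4r)$. For a large constant $K$, the maximum principle therefore gives $U^-\le U\le U^+$ in $\Omega\cap B(x_0,4r)$. Integrate $\nabla U^\pm$ vertically and use (4). This gives, for $y\in B(x_0,cr)$,
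$$|U(y)-g(y)|\le d(y)F(y'),\qquad\|F\|_{L^2(\mathbb R^2)}\le C .$$

For $d(x)/2\le t\le cr$, the function $(|U-g(x)|-2t)_+$ is subharmonic in $B(x,2t)$, because it vanishes there outside $\Omega$. Hence
$$\sup_{B(x,t)}|U-g(x)|\le Ct\,(1+\mathcal MF(x')),$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator. For smaller $t$, use this bound at $t=d(x)/2$ and the interior gradient estimate. Since $S_i$ is a Lipschitz graph in these coordinates, (6) follows.

From $u_i^*=\omega_{i0}U+(Tu^*)_i$ we obtain
$$\varrho_i=(I-\Pi')u_i^*+\Pi'\big(\omega_{i0}(U-g)\big)+\Pi'\big(T(u^*-\Pi u^*)\big)_i .$$
By (6) and (W1), $\operatorname{osc}u_i^*\le hF_i$ and $(\omega_{i0}(U-g))^\sharp\le C\eta F_i$. Lemma 1 gives $\|\varrho_i\|\le C\eta$.

If $d(c_i)>\Lambda+5$, then $\omega_{i0}=0$. In that case $\varrho_i$ is unchanged when we subtract from $U$ its Taylor polynomial of degree $11$ at $c_i$, which is harmonic. The remainder has gradient at most $Cd(c_i)^{-12}$ on $B(c_i,3)$. So $\|\varrho_i\|\le Ch\,d(c_i)^{-12}$. ∎

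## 4. Exponential decay of the local part

Let $(Av)_i$ be the mean of $v_i$ over $S_i$. For $x\in\mathbb C^M$, put $(Zx)_i=\frac18\sum_{j\sim i}\omega_{ij}\delta_jx_j$. By (3),
$$H=T-ZA$$
has a nonnegative kernel. This decomposition is an instance of Nummelin's splitting of a Markov kernel [15]. We show that the powers of $H$ decay uniformly, without using any smoothness of the weights.

Let $D$ be a union of some of the balls and $\delta=\delta_D$. For $f=(f_i)\ge0$, define
$$\mu_f(x)=\sum_i\int_{S_i\cap D}f_i(y)\,\delta(y)^{-4}\,1_{\{|x-y|<\delta(y)/2\}}\,d\sigma(y).$$
For $W\ge0$ on $D$, let $W^*(y)=\sup_{B(y,\delta(y)/2)}W$. Both $W$ and $W^*$ are extended by zero outside $D$.

**Lemma 4.** *If $\|f\|_{\max}\le1$, there is a continuous $W\ge0$ on $D$ with $-\Delta W\ge\mu_f-C$ in $D$ and $\|W^*\|_{\max}\le C$.*

*Proof.* By (F3), the part of $f$ at distance at least $r/2$ from $\partial D$ contributes at most $C$ to $\mu_f$. Split the rest into pieces supported in balls $B(x_0,r)$, with $x_0$ in an $r/2$-net of $\partial D$. It suffices to treat one piece, with $W$ supported in $B(x_0,5r)$, and then to sum.

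Take $D'$ from (F4). For $y\in D\cap B(x_0,r)$, let $B_y=B(y,\delta(y)/2)$. We have $G_{D'}(\delta(y)^{-2}1_{B_y})\le C$ everywhere, while $P_{D'}1_{\Delta_y}\ge c$ on $B_y$. By the maximum principle, the first function is at most $C$ times the second throughout $D'$. Therefore
$$v:=G_{D'}\mu_f\le CP_{D'}F,\qquad F=\sum_i\int_{S_i\cap D} f_i(y)\delta(y)^{-2}1_{\Delta_y}\,d\sigma(y).$$

For $\psi\ge0$ on $\partial D'$, (F3) and (F4) give
$$\int F\psi\le C\sum_i\int f_i(y)\,\mathcal M\psi(y')\,d\sigma(y)\le C\|\psi\|_{L^2}.$$
So $\|F\|_{L^2}\le C$, and $\|\mathsf NP_{D'}F\|_{L^2}\le C$ by (4). The zero extension of $v$ is subharmonic outside $B(x_0,2r)$. Hence $v$ is bounded by a constant $K$ on the shell $3r\le|x-x_0|\le5r$.

Take a smooth $Y\ge0$ supported in $B(x_0,5r)$ and equal to $K+1$ on $B(x_0,4r)$. Put $W=v$ in $B(x_0,4r)$ and $W=\min(v,Y)$ outside $B(x_0,3r)$. The definitions agree on the overlap. A minimum of supersolutions is a supersolution, so $-\Delta W\ge\mu_f-C$ in $D$.

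Finally, $W^*$ vanishes outside $B(x_0,10r)$. Inside, Harnack's inequality gives $W^*(y)\le C\,\mathsf NP_{D'}F(y')$. The spheres are Lipschitz graphs there, so $\|W^*\|_{\max}\le C$. ∎

**Lemma 5.** *$\|H^n\|_{\max}\le C\theta_0^n$ for some $\theta_0=\theta_0(\gamma,\Lambda)<1$.*

*Proof.* By (F1), we can assign colours $\kappa_i\in\{1,\dots,N\}$, with $N\le C$, so that balls of the same colour are disjoint. For a nonempty set $J$ of colours, let $D_J$ be the union of the balls with those colours.

Fix $f\ge0$ with $\|f\|_{\max}\le1$. We construct $W_J\ge0$ on $D_J$, with $\|W_J^*\|_{\max}\le C$, by induction on $|J|$. For a single colour, put $W_J=P_jf_j$ on each of its balls. The bound follows from Harnack's inequality and the Carleson embedding. For $|J|\ge2$, apply Lemma 4 on $D_J$, after scaling, to the data
$$K\,W^*_{J\setminus\{\kappa_i\}}\ \text{ on $S_i$ if }\kappa_i\in J,\qquad 0\ \text{ on the other spheres}.$$
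Call the resulting density $\mu_J$. We claim that, for a large constant $K$,
$$W_J\sum_{j:\,\kappa_j\in J}\omega_{ij}\ \le\sum_{j:\,\kappa_j\in J}\omega_{ij}\,G_j\mu_{J\cup\{\kappa_i\}}\quad\text{on }S_i,\ \text{ if }\kappa_i\notin J. \tag{7}$$

Let $x\in S_i\cap D_J$ and $t=\delta_{D_J}(x)$. Choose $k$ with $\kappa_k\in J$ and $\delta_k(x)=t$. On $S_i$, the functions $\delta_{D_J}$ and $\delta_{D_{J\cup\{\kappa_i\}}}$ agree. For $y\in S_i\cap B(x,t/8)$, the ball $B(y,\delta_{D_J}(y)/2)$ contains $B(x,t/4)$. Hence
$$\mu_{J\cup\{\kappa_i\}}\ge cKt^{-2}W_J(x)\quad\text{on }B(x,t/4).$$
Since $B(x,t)\subset\Omega_k$, this gives $G_k\mu_{J\cup\{\kappa_i\}}(x)\ge cKW_J(x)$. By (W2), the sum on the left of (7) is at most $N\Lambda\omega_{ik}(x)$. So (7) holds once $cK\ge N\Lambda$.

Now put
$$v_i=f_i+K'+\sum_{J\ni\kappa_i,\ |J|\ge2}W_J|_{S_i},$$
with a constant $K'$. The zero extension of each $W_J$ is lower semicontinuous. The minimum principle and (3) therefore give, in $\Omega_j$,
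$$P_jv_j\le K'+\sum_{J\ni\kappa_j}W_J-\sum_{J\ni\kappa_j,\ |J|\ge2}G_j\mu_J+C\delta_j .$$
Choose $K'=8C$, so that $C\delta_j\le\frac18\delta_j(Av)_j$. Multiply by $\omega_{ij}$ and sum over $j\sim i$. The terms $W_J$ with $\kappa_i\notin J$ are cancelled by (7). The set $J=\{\kappa_i\}$ does not occur. What remains gives $Hv\le v-f$.

Thus $\sum_nH^nf\le v$, and $\|\sum_nH^n\|_{\max}\le C$. Since $(\sum H^n)^2=\sum(n+1)H^n$, positivity gives $\|H^n\|_{\max}\le C/(n+1)$. Submultiplicativity then gives exponential decay. ∎

## 5. Global stability

Fix labels $\tau_{ij}\in\{0,1\}$. For a block operator $Y$, write $Y(z)=(z^{\tau_{ij}}Y_{ij})$.

**Proposition 6.** *Assume (G1), (G2), (W1) and (W2). There is $\varepsilon_0(\gamma,\Lambda)>0$ with the following property. Let $\widetilde T$ be any real block operator such that*

- *$\widetilde T_{ij}=0$ unless $i\sim j$, and $\|\widetilde T_{ij}-T_{ij}\|\le\varepsilon\le\varepsilon_0$;*
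- *if $\omega_{i0}\equiv0$, then $((\widetilde T-T)p)_i=0$ for all harmonic polynomials $p$ of degree at most $11$.*

*Then*
$$\|(I-\widetilde T(z))^{-1}\|_2\le C/\lambda\qquad\text{for }|z|\le1+c\lambda, \tag{8}$$
$$\|v\|_{\max}\le C\max_i\frac{\|((I-\widetilde T)v)_i\|}{\beta(c_i)}\qquad\text{for all }v. \tag{9}$$

The proof takes five steps.

### Step 1. Reduction to a matrix

Let $\widetilde H=\widetilde T-ZA$. For $|z|=1$, the operator $H(z)^n$ is dominated by $H^n$. Expand the powers of $\widetilde H(z)$ around $H(z)$ and use Lemma 5. For small $\varepsilon$ and a fixed $\theta<1$, this gives
$$\|\widetilde H(z)^n\|_{\max}\le C\theta^n,\qquad\|\widetilde H(z)^n-H(z)^n\|_{\max}\le C\varepsilon\theta^n. \tag{10}$$
These operators are polynomials in $z$ of degree at most $n$. Their coefficients obey the same bounds, by Cauchy's formula. Their $(i,j)$ blocks vanish if $|c_i-c_j|>2n$.

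By (F1), $\widetilde Q(z)=(I-\widetilde H(z))^{-1}$ is therefore analytic and bounded, in both norms, for $|z|\le1+c$. Its blocks decay exponentially in $|c_i-c_j|$. Define the $M\times M$ matrix
$$\tilde a(z)=A\widetilde Q(z)Z(z)=\sum_{k\ge1}\sum_{n=0}^kz^n\,\tilde a^{k,n},$$
where $\tilde a^{k,n}$ is the coefficient of $z^n$ in $A\widetilde H(z)^{k-1}Z(z)$. Whenever $I-\tilde a(z)$ is invertible,
$$(I-\widetilde T(z))^{-1}=\widetilde Q(z)+\widetilde Q(z)Z(z)(I-\tilde a(z))^{-1}A\widetilde Q(z). \tag{11}$$
We omit the argument when $z=1$. Then
$$A\widetilde Q(I-\widetilde T)=(I-\tilde a)A. \tag{12}$$

Let $Q$ and $a$ be the corresponding objects for $T$. They are nonnegative. By (10), (F2) and (W2),
$$-C\varepsilon\theta^k\le\tilde a^{k,n}_{ij}\le C\theta^k,\qquad \tilde a_{ij}^{1,\tau_{ij}}=(AZ)_{ij}\ge c\ \text{ for }i\sim j. \tag{13}$$
Moreover, $\tilde a_{ij}^{k,n}=0$ unless some path $i=i_0\sim\dots\sim i_k=j$ has labels summing to $n$.

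### Step 2. Comparison functions

Let $\mathcal L=\{x\in\overline\Omega:d(x)\le\Lambda+5\}$ and $\mathcal B=\{i:c_i\in\mathcal L\}$. Then $\omega_{i0}\equiv0$ for $i\notin\mathcal B$.

Call a positive function $w$ on $\mathbb R^3$ *tempered* if $w(x)\le(1+|x-y|)^9w(y)$ for all $x,y$. Call a pair of bounded tempered functions $(w,\phi)$ *balanced* if
$$-\Delta w\le C\phi\ \text{ in }\mathbb R^3,\qquad w\le C\phi\ \text{ on }\mathcal L,\qquad G_\Omega\phi\le Cw\ \text{ on }\Omega. \tag{14}$$
Write $w_i=w(c_i)$ and $\phi_i=\phi(c_i)$. The last inequality implies $\phi_i\le Cw_i$.

Let $\mathsf k(x)=(1+|x|)^{-9}$. Its convolutions with nonzero finite positive measures are tempered. Also $\mathsf k*\mathsf k\le C\mathsf k$, and $\mathsf k*\beta\le C\beta$ on $\Omega$. We use two pairs.

*First pair.* Take $w=1$ and $\phi=\lambda+\mathsf k*\beta$. This pair is balanced by (5) and the torsion bound. It satisfies $\phi_i\ge\lambda+c1_{\mathcal B}(i)$.

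*Second pair.* Fix an index $o$ and solve
$$\phi=\mathsf k(\cdot-c_o)+t\,\mathsf k*(\beta w),\qquad w=\mathsf k*G_\Omega\phi .$$
By symmetry and (5), $\int\beta\,(\mathsf k*G_\Omega\phi)\le C\int\phi$ for $\phi\ge0$. For a small constant $t$, the Neumann series therefore converges in $L^1$, as in Rubio de Francia's construction of weights. Its sum satisfies
$$\phi_o\ge1,\qquad\sum_iw_i\beta(c_i)\le C\int\beta w\le C. \tag{15}$$

We check (14). Since $-\Delta G_\Omega\phi\le\phi$ in $\mathbb R^3$, we have $-\Delta w\le\mathsf k*\phi\le C\phi$. The second inequality follows from $\phi\ge t\,\mathsf k*(\beta w)$. The mean value inequality gives $G_\Omega\phi\le C(w+\phi)$. Finally, $\phi\le Cw$ on $\Omega$, because $G_\Omega\phi\ge G_i\phi\ge c\phi_i\delta_i$.

### Step 3. An a priori bound

**Lemma 7.** *Let $(w,\phi)$ be balanced and $\varepsilon$ small. Suppose that $m\ge0$ and that $f=(I-\tilde a^{\mathsf T})m$ satisfies $\phi_i\le f_i\le2\phi_i$. Then $cw_i\le m_i\le Cw_i$.*

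*Proof.* Put $m^*=\max_im_i/w_i$ and $\|v\|_w=\sum_iw_i\|v_i\|$. Define
$$\Psi(v)=m^{\mathsf T}AQv,\qquad\widetilde\Psi(v)=m^{\mathsf T}A\widetilde Qv .$$
For $v\ge0$ we have $\Psi(v)\ge m^{\mathsf T}Av\ge0$. By (10),
$$|\widetilde\Psi(v)|\le Cm^*\|v\|_w,\qquad|\Psi(v)-\widetilde\Psi(v)|\le C\varepsilon m^*\|v\|_w .$$
By (12), $\widetilde\Psi((I-\widetilde T)v)=f^{\mathsf T}Av$. Hence
$$|\Psi((I-T)v)-f^{\mathsf T}Av|\le Cm^*\big(\varepsilon\|(I-T)v\|_w+\|(\widetilde T-T)v\|_w\big). \tag{16}$$

*Test functions.* Fix $l$ and put $q=1_{\Omega_l}$. Let $O=\Omega$, or let $l\notin\mathcal B$ and $O=\{d>\Lambda\}$. Both sets satisfy an exterior cone condition. Put $V=G_Oq$ and $v=(V|_{S_i})_i$. Then $V$ is continuous, $0\le V\le C$, and
$$-\Delta V=q-\nu\quad\text{in }\mathbb R^3,$$
where $\nu\ge0$ is supported on $\partial O\subset\mathcal L$.

By (14), $\int V\phi\le\int_{\Omega_l}G_\Omega\phi\le Cw_l$. Since $V$ is subharmonic off $\overline\Omega_l$, it follows that
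$$\sum_i\phi_i\sup_{B(c_i,3)}V\le Cw_l. \tag{17}$$
Test $\nu=q+\Delta V$ against bump functions of radius $2$ centred at a unit net of $\partial O$, and use $w\le C\phi$ on $\partial O$. This gives
$$\int w\,d\nu\le C\int V\phi+C\phi_l1_{\mathcal B}(l)\le Cw_l. \tag{18}$$

We now bound the right side of (16). The indices with $i\in\mathcal B$ or $|c_i-c_l|\le6$ contribute at most $C\varepsilon m^*w_l$, by (14) and (17).

For every other $i$, the function $V$ is harmonic on $B(c_i,5)$ and $\omega_{i0}\equiv0$. So $((I-T)v)_i=0$. Subtract the Taylor polynomial of degree $11$, and recall that $V$ is the Newton potential of $q-\nu$. This gives
$$\|((\widetilde T-T)v)_i\|\le C\varepsilon\int(1+|c_i-y|)^{-13}\,d(q+\nu)(y).$$
Since $w$ is tempered, $\sum_iw_i(1+|c_i-y|)^{-13}\le Cw(y)$. With (18) we conclude that
$$|\Psi((I-T)v)-f^{\mathsf T}Av|\le C\varepsilon m^*w_l. \tag{19}$$

*Upper bound.* Choose $i$ with $m_i=m^*w_i$, choose $l\sim i$, and take $O=\Omega$. On every sphere $S_k$,
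$$((I-T)v)_k=\omega_{k0}V+\sum_j\omega_{kj}G_jq\ge0 .$$
For $k=i$, its mean is at least $c$, by (3), (F2) and (W2). So (17) and (19) give $cm_i\le Cw_l+C\varepsilon m^*w_l$. Since $w_l\le Cw_i$, we obtain $m^*\le C$ for small $\varepsilon$.

*Lower bound.* By (10) and the upper bound,
$$m_j=f_j+(a^{\mathsf T}m)_j+O(\varepsilon w_j). \tag{20}$$
For $l\in\mathcal B$, this gives $m_l\ge\phi_l-C\varepsilon w_l\ge cw_l$.

For $l\notin\mathcal B$, take $O=\{d>\Lambda\}$. Green's identity, (14) and (18) give
$$cw_l\le\int qw=\int V(-\Delta w)+\int w\,d\nu\le C\int V\phi .$$
We also have $\int_{\Omega_i}V\le C(Av)_i$ for every $i$. If $\Omega_i$ is disjoint from $\Omega_l$, this is subharmonicity. Otherwise it holds because $c\le V\le C$ on $B(c_l,3)$, as $B(c_l,5)\subset O$. Hence $f^{\mathsf T}Av\ge cw_l$.

By (W1), $\omega_{i0}V=0$. So $((I-T)v)_i\le\sum_j\omega_{ij}G_jq$. By (3), this implies $(I-T)v\le C\sum_j'Z\mathbf e_j$, where $\mathbf e_j$ is the $j$th basis vector and the primed sum runs over $j=l$ and $j\sim l$. Since $\Psi(Z\mathbf e_j)=(a^{\mathsf T}m)_j$, (19) and (20) give
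$$cw_l\le C\sum\nolimits_j'm_j+C\varepsilon w_l .$$
Finally, (20) and $a_{jl}\ge c$ give $m_j\le Cm_l+C\varepsilon w_l$ for $j\sim l$. So $m_l\ge cw_l$. ∎

### Step 4. Coercivity

Take the first pair. Suppose that $(I-\tilde a^{\mathsf T})m=(\phi_i)_i$ and $c\le m_i\le C$. Let $|z|=s=1+c_1\lambda$, with a small constant $c_1$. Note that $\lambda\le C$ by (G1).

Put $\xi=1-\tilde a1$. Expanding squares shows that, for $x\in\mathbb C^M$,
$$\begin{aligned}2\operatorname{Re}\sum_im_i\bar x_i\big((I-\tilde a(z))x\big)_i={}&\sum_{i,j,k,n}m_i\tilde a_{ij}^{k,n}|x_i-z^nx_j|^2+\sum_im_i\xi_i|x_i|^2\\&+\sum_j\Big(\phi_j-\sum_{i,k,n}m_i\tilde a_{ij}^{k,n}(s^{2n}-1)\Big)|x_j|^2 .\end{aligned} \tag{21}$$

Let $\mathcal D=\sum_{i\sim j}|x_i-z^{\tau_{ij}}x_j|^2$, summed over ordered pairs. For each $(i,j,k,n)$, choose one path from $i$ to $j$ of length $k$ and label sum $n$, if there is one. Telescoping bounds $|x_i-z^nx_j|^2$ by $ks^{2k}$ times the sum of the terms of $\mathcal D$ along the path. By (F1), the chosen paths of length $k$ use a given edge at most $C(1+k)^8$ times. Summing over the quadruples that admit a path, we get
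$$\sum\theta^k|x_i-z^nx_j|^2\le C\mathcal D. \tag{22}$$
By (13), the first sum in (21) is thus at least $(c-C\varepsilon)\mathcal D$.

By (12), $\xi=\sum_{k\ge0}A\widetilde H^k(I-\widetilde T)1$. The function $(I-\widetilde T)1$ vanishes on the spheres outside $\mathcal B$, and equals $\omega_{j0}+O(\varepsilon)$ on the others. So the negative part of $\xi_i$ is at most $C\varepsilon\sum\theta^k$, summed over the pairs $(j,k)$ with $j\in\mathcal B$ joined to $i$ by a path of length $k$. Use (22) and
$$|x_i|^2\le2|x_i-z^nx_j|^2+2s^{2k}|x_j|^2 .$$
It follows that the second sum in (21) is at least $-C\varepsilon(\mathcal D+\sum_{\mathcal B}|x_j|^2)$.

The third sum is at least $(\lambda-C(s-1))|x|^2+c\sum_{\mathcal B}|x_j|^2$.

For small $\varepsilon$ and $c_1$, the total is at least $\frac\lambda2|x|^2$. The left side of (21) is harmonic in $z$, so this bound holds on the whole disc. Hence
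$$\|(I-\tilde a(z))^{-1}\|_2\le C/\lambda\qquad(|z|\le1+c_1\lambda). \tag{23}$$

### Step 5. Continuation

The operators $T+t(\widetilde T-T)$, $0\le t\le1$, all satisfy the hypotheses of the proposition. Let $\tilde a_t$ be their reduced matrices. For the first pair, consider the set of $t$ such that $I-\tilde a_t$ is invertible and $m=(I-\tilde a_t^{\mathsf T})^{-1}(\phi_i)_i$ is nonnegative.

This set contains $0$. Indeed, $a$ is nonnegative and irreducible, and $1-a1=AQ(\omega_{i0})_i$ is nonnegative and nonzero, so $a$ has spectral radius less than $1$. The set is open because Lemma 7 gives $m_i\ge c$. It is closed by (23). Hence it contains $1$, and (8) follows from (11) and (23).

All the matrices $I-\tilde a_t$ are now known to be invertible. The same continuation shows that $m\ge0$ for every balanced pair and every $f$ allowed in Lemma 7. Take the second pair with $f=(\phi_i)_i$ and with $f=(\phi_i)_i+\mathbf e_o$, and subtract. This shows that $y=(I-\tilde a^{\mathsf T})^{-1}\mathbf e_o$ satisfies $|y_i|\le Cw_i$.

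If $(I-\widetilde T)v=\varrho$, then (12) and (15) give
$$|(Av)_o|=|y^{\mathsf T}A\widetilde Q\varrho|\le C\|\varrho\|_w\le C\max_i\|\varrho_i\|/\beta(c_i).$$
The index $o$ is arbitrary, and $v=\widetilde Q(ZAv+\varrho)$. This proves (9), and with it Proposition 6. ∎

### Proof of Theorem 1

For large $C_0$, Lemma 2 and $L\ge11$ show that $\widetilde T=\Pi'T\Pi$ satisfies the hypotheses of Proposition 6. So (1) is uniquely solvable.

We have $b_i=0$ for $i\notin\mathcal B$, and $\|b_i\|\le C\|g\|_{L^\infty}$. Thus (9) gives part 1. Applying (9) to $u^*-u$ and using Lemma 3 gives part 2.

For part 3, take $\tau_{ij}=1$ for the parallel iteration and $\tau_{ij}=1_{\{j>i\}}$ for the successive one. The iteration operator is $E=(I-\widetilde T(0))^{-1}(\widetilde T-\widetilde T(0))$, and
$$(I-zE)^{-1}=(I-\widetilde T(z))^{-1}(I-\widetilde T(0)).$$
Cauchy's formula and (8) give $\|E^n\|_2\le C\lambda^{-1}(1+c\lambda)^{-n}$. ∎

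## 6. Proof of Theorem 2

We localize the numerical-range approach of [6]. Constants may now depend on the configuration and the weights.

**Local bound.** We claim that every point $p$ has a neighbourhood and a number $q<1$ such that $|\langle Tv,v\rangle|\le q\|v\|_2^2$ for $v$ supported in that neighbourhood. This is trivial if $p$ lies on at most one sphere. In case (b), it follows from the Carleson embedding.

In case (a), flatten both spheres by a local diffeomorphism whose derivative at $p$ is the identity. We have $\omega_{ij}\le1$ and $P_j(x,y)\le\delta_j(x)/(2\pi|x-y|^3)$. So the form is dominated, up to a factor arbitrarily close to $1$, by the form for two half-spaces whose intersection is a wedge of angle $\alpha\in(0,\pi)$.

Young's inequality along the edge reduces this to the planar Poisson kernel between two rays. For rays at angle $\alpha$, Schur's test with $t^{-1/2}$ bounds its norm by
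$$\frac1\pi\int_0^\infty\frac{t^{-1/2}\sin\alpha}{1-2t\cos\alpha+t^2}\,dt=\cos\frac\alpha2 .$$
Let $x_i$ and $y_i$ be the norms of $v_i$ inside and outside the other half-space. The form is then at most
$$2\cos\tfrac\alpha2\,x_1x_2+\sin\tfrac\alpha2\,(x_1y_2+x_2y_1)\le\tfrac12\big(1+\cos\tfrac\alpha2\big)\|v\|_2^2 .$$
This proves the claim.

**Compact remainder.** Choose finitely many smooth $\zeta_k\ge0$, supported in such neighbourhoods, with $\sum\zeta_k^2=1$ on the spheres. Then $T_1=\sum\zeta_kT\zeta_k$ has a nonnegative kernel and numerical radius $q<1$. The kernel of $T-T_1$ is
$$\tfrac12T(x,y)\sum_k(\zeta_k(x)-\zeta_k(y))^2 .$$
It is bounded, so $T-T_1$ is compact.

**Spectral radius.** Let $\rho_T$ be the spectral radius of $T$, and suppose $\rho_T\ge1$. Since $T$ is positive and its essential spectral radius is at most $q$, the number $\rho_T$ is a pole of the resolvent. The leading Laurent coefficient is positive, so $T^*\psi=\rho_T\psi$ for some nonzero $\psi\ge0$.

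Let $v$ be the trace of $K-|x|^2$, with $K$ so large that this function is positive on $\overline\Omega$. It is strictly superharmonic, so $Tv<v$ pointwise. Then $\rho_T\langle\psi,v\rangle<\langle\psi,v\rangle$, a contradiction.

**Stability.** Choose $s>1$ with $s\max(q,\rho_T)<1$. By positivity, for $|z|\le s$ the operator $I-T(z)$ is invertible, and $\operatorname{Re}\langle(I-T_1(z))v,v\rangle\ge(1-sq)\|v\|_2^2$.

Suppose that $(I-\Pi T(z_L))v_L\to0$ along a sequence $L\to\infty$, with $v_L=\Pi v_L$, $\|v_L\|_2=1$ and $|z_L|\le s$. Pass to a subsequence with $z_L\to z$ and $v_L\rightharpoonup v$. Then $(I-T(z))v=0$, so $v=0$. Compactness gives $\langle(I-T_1(z_L))v_L,v_L\rangle\to0$, a contradiction.

Thus $(I-\Pi T(z))^{-1}$ is bounded on $\bigoplus\mathcal P_L$, uniformly for large $L$ and $|z|\le s$. Cauchy's formula gives the iteration bound with $\rho=1/s$. The error bound follows from $(I-\Pi T)(\Pi u^*-u)=\Pi T(u^*-\Pi u^*)$. ∎

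## 7. Proof of Theorem 3

The truncated Poisson kernel has a positive part of large mass. We build a partition of unity that feeds back only this positive part.

**The balls.** Take three *large* balls $\{|x|^2<4x_s\}$, $s=1,2,3$. Add finitely many *small* balls $B(n_j,1)$, where the $n_j$ are distinct unit vectors with positive coordinates, chosen below.

The small balls lie in the union of the large ones, because the coordinates of $n_j$ sum to less than $2$. All spheres pass through $0\in\partial\Omega$, and no ball contains another. At a point $x\ne0$ of $S_i$, we have $x\cdot(x-c_i)=|x|^2/2>0$. At $0$, all outer normals have positive scalar product with $-(1,1,1)$. So (G1) and (G2) hold after scaling.

The functions $\vartheta_j$ of the small balls will vanish on the large spheres and have sum at most $1$. We distribute the remainder among the large balls in proportion to their $\delta_s$. Then $\Pi T\Pi$ is block triangular. It suffices to find the eigenvalues in its block for the small balls.

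**The limit kernel.** For $B(n,1)$, the kernel of $P\Pi$ is $\sum_{\ell\le L}\frac{2\ell+1}{4\pi}|x-n|^\ell\mathrm P_\ell(\cos\varphi)$, where $\mathrm P_\ell$ is the Legendre polynomial and $\varphi$ is the angle between $x-n$ and $y-n$. Dilate by $L$ about $0$. By the Mehler–Heine formula, the rescaled kernel converges locally uniformly to
$$\mathcal K_n(x,y)=\frac1{2\pi}\int_0^1e^{-s\,n\cdot x}J_0(s|x_\parallel-y|)\,s\,ds,\qquad y\in n^\perp,$$
where $x_\parallel$ is the projection of $x$ on $n^\perp$. For $x\in n^\perp$, this equals $J_1(|x-y|)/(2\pi|x-y|)$.

**An unstable limit operator.** Let $X$ and $X'$ be the closed balls with centre $t(1,1,-2)$ and radii $t/2$ and $3t/4$. They avoid the coordinate planes.

For $x\in X$, the positive unit vectors $n$ orthogonal to $x$ form an open arc. At most one of the corresponding planes is tangent to $X$. By compactness, one of them cuts $X$ in a disc of radius at least $ct$, with $c$ absolute. This disc contains a sector with vertex $x$, angle $2\pi/3$ and radius $ct$. Hence
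$$\int_{X\cap n^\perp}\mathcal K_n(x,y)_+\,dy\ge\frac13\int_0^{ct}(J_1)_+ .$$
Since $\int_0^\infty(J_1)_+=\infty$, we can fix $t$ so that the right side exceeds $2$.

Tilt $n$ slightly so that $n\cdot x>0$. By continuity and compactness, we obtain distinct vectors $n_j$ and closed balls $O_j\subset X'\cap\{n_j\cdot x>0\}$, whose interiors cover $X$, such that
$$\int_{E_j}\min_{x\in O_j}\mathcal K_{n_j}(x,y)\,dy>2,\qquad E_j=\Big\{y\in X\cap n_j^\perp:\min_{x\in O_j}\mathcal K_{n_j}(x,y)\ge0\Big\}.$$

Take continuous $\zeta_j\ge0$ supported in $O_j$, with $\sum\zeta_j\le1$ and equality on $X$. Let $\Sigma_j=n_j^\perp\cap B(0,4t)$. For bounded $\zeta$, define a Hilbert–Schmidt operator on $\bigoplus L^2(\Sigma_j)$ by
$$(\mathcal S_\zeta v)_i(x)=\zeta(x)\sum_j\zeta_j(x)\int_{\Sigma_j}\mathcal K_{n_j}(x,y)v_j(y)\,dy .$$

Let $E=\bigcup E_j$. Distinct planes meet in null sets, so $\bigoplus L^2(E_j)$ is invariant under $\mathcal S_{1_E}$. On this subspace the kernel is nonnegative and $\mathcal S_{1_E}1\ge2$. By the Krein–Rutman theorem, there is an eigenvalue $\rho\ge2$.

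For $\mu\in\{1,2\}$, approximate $(\mu/\rho)1_E$ pointwise by continuous functions $0\le\zeta\le1$. The operators converge in Hilbert–Schmidt norm. Hence there are continuous $0\le\zeta^{(k)}\le1$ such that $\mathcal S_{\zeta^{(k)}}$ has an eigenvalue within $2^{-k}$ of $\mu_k$, where $\mu_k$ alternates between $1$ and $2$.

**The partition of unity.** For the small balls, put
$$\vartheta_j(x)=\sum_{k\ge1}(\zeta^{(k)}\zeta_j)(L_kx),$$
where the integers $L_k$ are large and increase rapidly. The sets $X'/L_k$ are then disjoint, avoid the large spheres, and accumulate only at $0\notin\Omega$. Also $O_j/L_k\subset\Omega_j$. So the $\vartheta_j$ are continuous on $\Omega$ and have the required supports.

We choose the $L_k$ inductively. Let $T^{\rm old}$ be the operator formed with the first $k-1$ terms. It has a bounded kernel, so it is compact. Let $T^{\rm new}$ be formed with the $k$th term, taking $L_k=L$.

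The nonzero eigenvalues of $\Pi(T^{\rm old}+T^{\rm new})\Pi$ are those of $(T^{\rm old}+T^{\rm new})\Pi$, restricted to any closed subspace containing its range. We use the functions supported on the old supports or on the spherical patches over $\Sigma_j/L$. After rescaling and flattening these patches, we obtain a $2\times2$ block operator. As $L\to\infty$:

- the old diagonal block converges in norm to a compact operator;
- the new diagonal block converges in norm to $\mathcal S_{\zeta^{(k)}}$;
- the block from the new patches to the old supports tends to zero, by compactness of $T^{\rm old}$;
- the remaining block stays bounded, by the Carleson embedding.

A diagonal similarity makes both off-diagonal blocks tend to zero. Nonzero eigenvalues of a compact operator persist under small perturbations. So for large $L_k$ there is an eigenvalue within $2\cdot2^{-k}$ of $\mu_k$.

The later terms have sum at most $1$ and are supported in $B(0,4t/L_{k+1})$. They change the finite matrix of degree $L_k$ arbitrarily little if $L_{k+1}$ is large. The final matrix of degree $L_k$ therefore has an eigenvalue within $3\cdot2^{-k}$ of $\mu_k$. ∎
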